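\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Yang-Baxter maps on symmetric R-spaces\\ and their transfer dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} The Yang-Baxter maps of Goncharenko and Veselov are
extended from the Grassmannians to all symmetric R-spaces, including the six
exceptional ones. The maps are given by one explicit formula, preserve the
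volume and have Lax pairs. No other flag manifold admits a Lax pair of the same
form. Every orbit of the corresponding transfer maps is shown to be asymptotic
to a quasi-periodic one, whatever the singularities of the spectral curve.
Almost every orbit is quasi-periodic, and the topological entropy is zero.}

\bigskip

\subsection*{Introduction.}

Yang-Baxter maps are the set-theoretical solutions of the quantum Yang-Baxter
equation, whose study was proposed by Drinfeld \cite{D}. Veselov \cite{V1}
attached to every reversible map of this kind a family of commuting transfer
maps. Starting from the collisions of matrix KdV solitons, Goncharenko and
Veselov \cite{GV} found Yang-Baxter maps with Lax pairs on the real and complex
Grassmannians, and asked about the dynamics of their transfer maps.

Much is now known about the maps themselves. The underlying refactorization is
the permutability formula of Terng and Uhlenbeck \cite{TU}, which has analogues
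for the classical groups and $G_2$ \cite{DFG}. The Poisson theory is due to
Reshetikhin and Veselov \cite{RV} and to Li \cite{Li}, who treats the whole
rational loop group of $U(n)$ (see also \cite{LC}). Krajnik, Ilievski and Prosen
\cite{KIP} built lattice models from these maps on the complex and Lagrangian
Grassmannians, leaving the exceptional groups aside. On the spheres there is
Adler's recutting of polygons \cite{A}. The Lax matrices used below are familiar
as dressing factors. In particular they appear in the work of Burstall,
Donaldson, Pedit and Pinkall \cite{BDPP}, who obtained a 3D consistent
cross-ratio equation for generic points of the self-dual symmetric R-spaces.

Less is known about the dynamics. The method of Moser and Veselov \cite{MV}
linearizes it on the Jacobian of the spectral curve (see \cite{V2}), but in its
usual form this needs a generic curve. For planar recutting Izosimov \cite{I2}
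proved complete integrability, and hence quasi-periodicity on the generic level
sets. For the Lax flows on matrix polynomials he also described the
singularities corresponding to nodal curves \cite{I1}. The remaining orbits
cannot be ignored, since even a smoothly integrable system may have positive
topological entropy \cite{BT} (compare the recent result \cite{LLZ} for
analytically integrable geodesic flows).

In this paper we construct everywhere defined, volume preserving Yang-Baxter
maps on all symmetric R-spaces (Theorem 1), and show that among flag manifolds
the construction goes no further (Theorem 2). We then determine the long-time
behaviour of {\it every} orbit of the transfer maps (Theorem 3). No genericity
is assumed: the spectral curve may be reducible, non-reduced or arbitrarily
singular, and the phase space need not be symplectic. To our knowledge Theorem 3
is new already for the Grassmannians, where it answers the question of
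\cite{GV}.

\subsection*{Two-soliton interaction as a rotation.}

We consider families of maps $R(\lambda,\mu):X\times Y\to X\times Y$, where $X$
and $Y$ run over some collection of sets. On $X_1\times\dots\times X_N$ let
$R_{ij}$ be the map which applies $R(\lambda_i,\lambda_j)$ to the pair
$(x_i,x_j)$ and keeps the other entries. The family is a {\it reversible
Yang-Baxter map} if
\begin{equation}\label{YB}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad R_{21}R_{12}=Id.
\end{equation}
Our parameters will be complex numbers with $\re\lambda_i\ne0$. We call them
{\it admissible} if the pairs $\{\lambda_i,-\bar\lambda_i\}$ are disjoint, and
we put
$$t_\lambda=\frac{\zeta+\bar\lambda}{\zeta-\lambda},$$
where $\zeta$ is the spectral parameter. For a projector $P$ and real $\lambda$
the matrix $t_\lambda^P=I+\frac{2\lambda}{\zeta-\lambda}P$ is the Lax matrix of
\cite{GV}. The map of that paper is defined by
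$t_\lambda^Pt_\mu^Q=t_\mu^{\tilde Q}t_\lambda^{\tilde P}$, and in rank one it
describes the change of polarizations of two colliding solitons.

We will need the $2\times2$ case in the following form, which goes back to
\cite{TU}. Let $x=P-\frac12$ and $y=Q-\frac12$ be Hermitian $2\times 2$ matrices
with the eigenvalues $\frac12,-\frac12$. For admissible $\lambda,\mu$ put
\begin{equation}\label{m}
m=(\re\lambda)\,x+(\re\mu)\,y,\qquad \delta=\im(\lambda-\mu),
\end{equation}
and $\phi=2m-i\delta$. The matrix $\phi^*\phi=4m^2+\delta^2$ is scalar. It is
non-zero, since $m=0$ and $\delta=0$ would give
$\mu\in\{\lambda,-\bar\lambda\}$. So $\phi$ is proportional to an element of
$SU(2)$. We claim that near $\zeta=\infty$ one has in $SL_2(\C)$
\begin{equation}\label{two}
t_\lambda^{x}\,t_\mu^{y}=t_\mu^{\tilde y}\,t_\lambda^{\tilde x},\qquad
\tilde x=\phi x\phi^{-1},\quad \tilde y=\phi y\phi^{-1}.
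\end{equation}
Indeed, let $z=\zeta-i\im\mu$, $u=2(\re\lambda)x-i\delta$ and $v=2(\re\mu)y$, so
that $\phi=u+v$. Then $t_\lambda^x$ and $t_\mu^y$ are the matrices $z+u$ and
$z+v$ divided by the square roots of their determinants. Since $v^2$ is scalar,
$$(z+u)(z+v)\phi-\phi(z+v)(z+u)=uv^2-v^2u=0,$$
which gives (\ref{two}).

Thus both polarizations are rotated about the axis $m$. Diagonalizing $m$ we see
that this rotation is the operator $f_\delta(\ad m)$, where
\begin{equation}\label{f}
f_\delta(r)=\frac{i\delta-r}{i\delta+r}\quad(r\in\R,\ r\neq0),\qquad f_\delta(0)=1 .
\end{equation}
Written in this way the map involves only the Lie bracket.

\subsection*{R-spaces, factorizations and Lax pairs.}

Let $\g$ be a complex simple Lie algebra with a compact form $\mathfrak u$, and
let $z\mapsto z^*$ be the antilinear map equal to $-1$ on $\mathfrak u$. The
Killing form gives a Hermitian product on $\g$ for which $(\ad z)^*=\ad z^*$.
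Let $\mathfrak s$ be either $\g$ itself (the {\it complex case}) or a
non-compact real form of $\g$ (the {\it real case}), with the Cartan
decomposition
$$\mathfrak s=\mathfrak k\oplus\p,\qquad \mathfrak k\subset\mathfrak u,\quad \p\subset i\mathfrak u .$$
In the real case the parameters $\lambda_i$ are always taken real.

The compact connected group $K$ with the Lie algebra $\ad\mathfrak k$ acts
irreducibly on $\p$. Its non-zero orbits are called {\it R-spaces}; they are the
flag manifolds of $\mathfrak s$. We write $\g_j(x)$ for the eigenspace of
$\ad x$ in $\g$ with the eigenvalue $j$. An R-space is {\it integral} if these
eigenvalues are integers, and every flag manifold has such a realization. It is
{\it symmetric} if its points satisfy
\begin{equation}\label{cubic}
(\ad x)^3=\ad x .
\end{equation}

The symmetric R-spaces are classified (see \cite{KN,BDPP}; those of semisimple
algebras are products of the ones considered here). In the complex case they are
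the irreducible compact Hermitian symmetric spaces, including those of $E_6$ and
$E_7$. In the real case they are the real and quaternionic Grassmannians, the
spheres and real quadrics, the groups $SO(n)$, $U(n)$, $Sp(n)$, the spaces
$U(n)/O(n)$ and $U(2n)/Sp(n)$, and four exceptional spaces, one of which is the
octonionic projective plane. The classification will not be used.

For a point $x$ of an integral R-space we define the Lax matrix
\begin{equation}\label{Lax}
A(x,\lambda;\zeta)=t_\lambda^{\,\ad x}.
\end{equation}
It is rational in $\zeta$, regular and invertible outside
$\{\lambda,-\bar\lambda\}$, unitary for imaginary $\zeta$ and equal to $I$ at
infinity. For $\g=\mathfrak{sl}_n$ and $x=P-\frac kn$, with $P$ of rank $k$, it
is the conjugation by $t_\lambda^P$. The refactorization problem is
\begin{equation}\label{ref}
A(x,\lambda;\zeta)A(y,\mu;\zeta)=A(\tilde y,\mu;\zeta)A(\tilde x,\lambda;\zeta).
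\end{equation}
Uniqueness follows from a comparison of images, as in \cite{GV}.

\medskip
{\bf Lemma 1.} {\it Let $X_1,\dots,X_N\subset\p$ be symmetric R-spaces and let
$\lambda_1,\dots,\lambda_N$ be admissible. Then the monodromy matrix
\begin{equation}\label{mon}
M=A(x_1,\lambda_1;\zeta)\cdots A(x_N,\lambda_N;\zeta)
\end{equation}
defines a real-analytic embedding of $\bX=X_1\times\dots\times X_N$ into a
finite-dimensional space of rational matrices.}
\medskip

{\it Proof.} We have $A(x_1,\lambda_1;\zeta)=t_{\lambda_1}\Pi_1+\Pi_0+
t_{\lambda_1}^{-1}\Pi_{-1}$, where $\Pi_j$ is the orthogonal projector onto
$\g_j(x_1)$. The other factors are regular and invertible at $\lambda_1$ and
$-\bar\lambda_1$, so the residues of $M$ at these points have the images
$\g_1(x_1)$ and $\g_{-1}(x_1)$. This recovers $\ad x_1=\Pi_1-\Pi_{-1}$ from $M$.
We divide by the first factor and continue. The image of a matrix of fixed rank
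depends on it analytically, so the same recursion shows that the differential of
the map is injective. Finally, $\bX$ is compact. \eop

Suppose that (\ref{ref}) is always solvable in $X\times Y$ when $X$ and $Y$ are
symmetric, and put $R(\lambda,\mu)(x,y)=(\tilde x,\tilde y)$. Both sides of the
first relation in (\ref{YB}) rewrite a product of three factors (\ref{Lax}) with
the parameters in the opposite order, so they agree by Lemma 1. The second
relation follows in the same way. The map $R$ is then an analytic
diffeomorphism, since it compares two analytic embeddings with the same image.
So it remains to solve (\ref{ref}).

\subsection*{Generalization: Yang-Baxter maps on the symmetric R-spaces.}

{\bf Theorem 1.} {\it Let $X,Y\subset\p$ be symmetric R-spaces and let
$\lambda,\mu$ be admissible. For every $(x,y)\in X\times Y$ the problem
(\ref{ref}) has exactly one solution in $X\times Y$, namely
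\begin{equation}\label{R}
\tilde x=f_\delta(\ad m)\,x,\qquad \tilde y=f_\delta(\ad m)\,y,
\end{equation}
with $m,\delta,f_\delta$ given by (\ref{m}) and (\ref{f}). The maps
$R(\lambda,\mu):(x,y)\mapsto(\tilde x,\tilde y)$ form a reversible Yang-Baxter
map with the Lax pair (\ref{Lax}). They are real-analytic diffeomorphisms and
preserve the Riemannian volume of $X\times Y$.}
\medskip

The proof rests on a version of the principal angles between two subspaces.
Condition (\ref{cubic}) implies that $x$ and $y$ satisfy the Dolan-Grady
relations, and the next lemma is essentially the known description of the
Hermitian representations of the Onsager algebra (see \cite{Dav,DR}). We give a
direct proof.

\medskip
{\bf Lemma 2.} {\it Let $x,y\in\p$ satisfy (\ref{cubic}). There are
homomorphisms $\rho_1,\dots,\rho_r:\mathfrak{sl}_2(\C)\to\g$ with pairwise
commuting images, taking real symmetric matrices into $\p$, such that
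\begin{equation}\label{dec}
x=x_0+\sum_{j=1}^r\rho_j(x_j),\qquad y=y_0+\sum_{j=1}^r\rho_j(y_j).
\end{equation}
Here $x_j,y_j$ for $j\ge1$ are real symmetric matrices with the eigenvalues
$\frac12,-\frac12$, and $x_0,y_0\in\p$ commute with each other and with the
images of all $\rho_j$.}
\medskip

{\it Proof.} If $z\in\p$ satisfies (\ref{cubic}), then
$$s_z=\exp(i\pi\ad z)=I-2(\ad z)^2$$
is a unitary involutive automorphism of $\g$. It preserves $\p$, fixes $z$ and
satisfies $[z,s_zw]=-[z,w]$ for all $w$. Put $g=s_ys_x$, $z_{2j}=g^jx$ and
$z_{2j+1}=g^jy$. Then $s_xz_l=z_{-l}$ and $s_yz_l=z_{2-l}$, and conjugation by
the powers of $g$ gives $s_{z_j}z_l=z_{2j-l}$. It follows that
$[z_j,z_{j+1}]=[z_{j-1},z_j]$, so all these brackets are equal to $[x,y]$. Hence
the derivation $D=2\ad[x,y]$ acts by
\begin{equation}\label{D}
Dz_j=-2(\ad z_j)^2z_{j+1}=z_{j-1}-z_{j+1}.
\end{equation}

We claim that $b(j,k)=[z_j,z_{j+k}]$ does not depend on $j$. This is true for
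$k=0,1$. If it is true for $k-1$ and $k$, then (\ref{D}) gives
$$D\,b(0,k)=b(j-1,k+1)-b(j,k+1).$$
So $b(j,k+1)$ is an arithmetic progression in $j$. It is bounded because $g$ is
unitary, and therefore constant. Negative $k$ follow by skew-symmetry.

Since $z_{j+2}=gz_j$ and $z_j^*=z_j$, there is a finite expansion
$$z_j=\frac12\sum_{|\omega|=1}\omega^jE_\omega,\qquad E_\omega^*=E_{\bar\omega}.$$
By the claim and the linear independence of characters, $[E_\omega,E_{\omega'}]=0$
unless $\omega'=\bar\omega$. With $H_\omega=[E_\omega,E_{\bar\omega}]$ we get
$[x,y]=\frac14\sum_{\im\omega>0}(\bar\omega-\omega)H_\omega$, while (\ref{D})
says that $DE_\omega=(\bar\omega-\omega)E_\omega$. Therefore
$[H_\omega,E_\omega]=2E_\omega$ for $\omega\neq\pm1$. So the non-zero triples
$(E_\omega,H_\omega,E_{\bar\omega})$ with $\im\omega>0$ are commuting
$\mathfrak{sl}_2$-triples, and $E_1,E_{-1}$ commute with them and with each
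other.

For $|c|=1$ the element
$$e_\omega(c)=\frac12(cE_\omega+\bar cE_{\bar\omega})
=\lim_{L\to\infty}\frac2L\sum_{j=1}^L\re(c\,\omega^{-j})\,z_j$$
lies in $\p$. After a unitary change of basis in $\C^2$ these elements
correspond to the real symmetric matrices with the eigenvalues
$\frac12,-\frac12$. The expansions
$$x=\frac{E_1+E_{-1}}2+\sum_{\im\omega>0}e_\omega(1),\qquad
y=\frac{E_1-E_{-1}}2+\sum_{\im\omega>0}e_\omega(\omega)$$
now give (\ref{dec}). \eop

{\it Proof of Theorem 1.} Apply (\ref{two}) to each pair $(x_j,y_j)$, $j\ge1$,
denote the resulting matrices by $m_j,\phi_j,\tilde x_j,\tilde y_j$, and put
$$\tilde x=x_0+\sum\rho_j(\tilde x_j),\qquad \tilde y=y_0+\sum\rho_j(\tilde y_j).$$
The operator $\ad m$ annihilates $x_0,y_0$ and acts on the image of $\rho_j$ as
$\ad m_j$, so (\ref{R}) holds. The $\rho_j$ integrate to homomorphisms
$SL_2(\C)\to{\rm Aut}\,\g$, whose images commute with each other and with
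$t_\lambda^{\ad x_0}$ and $t_\mu^{\ad y_0}$. Multiplying the images of the
identities (\ref{two}) we obtain (\ref{ref}) near $\zeta=\infty$.

Let $\hat K\supset K$ be the compact group of all unitary automorphisms of $\g$
preserving $X$ and $Y$. We show that $(\tilde x,\tilde y)$ lies in the
$\hat K$-orbit of $(x,y)$. In the complex case this is clear, because $\phi_j$
is proportional to an element of $SU(2)$, and $\rho_j$ takes $SU(2)$ into $K$.

In the real case $\rho_j$ takes $SO(2)$ into $K$. The automorphism $s_x$ fixes
$x_0,y_0$ and acts on the image of $\rho_j$ as the conjugation by the reflection
$2x_j\in O(2)$. Real symmetric matrices with the same spectrum are conjugate
under $SO(2)$, so $s_xy\in Ky$. This holds for every $y$ satisfying
(\ref{cubic}), and thus $s_x\in\hat K$. The matrix $\phi_j=2m_j$ is also
proportional to a reflection, which differs from $2x_j$ by a rotation. Hence
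$(\tilde x,\tilde y)=(ks_xx,ks_xy)$ for some $k\in K$.

In particular $(\tilde x,\tilde y)\in X\times Y$. Both sides of (\ref{ref}) are
then rational, so it holds identically. As we saw in the previous section, this
proves everything except the invariance of the volume.

By (\ref{R}) the map $R$ commutes with $\hat K$. If $h$ is a continuous function
on $X\times Y$ with the $\hat K$-average $\bar h$, then the average of
$h\circ R$ is $\bar h\circ R$. This equals $\bar h$, since $R$ preserves each
orbit. The volume is $\hat K$-invariant, so $h\circ R$ and $h$ have the same
integral. \eop

For real parameters (\ref{R}) becomes
$$\tilde x=2\Pi x-x,\qquad\tilde y=2\Pi y-y,$$
where $\Pi$ is the orthogonal projector onto the centralizer of
$\lambda x+\mu y$. For $\mathfrak s=\mathfrak{sl}_n(\R)$ and
$\mathfrak{sl}_n(\C)$ this is the map of \cite{GV}, by uniqueness. For
$\mathfrak s=\mathfrak{so}(n,1)$ it reflects two unit vectors of $\R^n$ in the
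line through $\lambda x+\mu y$, which is Adler's recutting of the sides
$\lambda x$, $\mu y$.

The map of \cite{GV} on non-self-adjoint projectors extends as well. The
residues of (\ref{ref}) and of its inverse express $\g_{\pm1}(\tilde y)$ and
$\g_{\pm1}(\tilde x)$ rationally through $x,y$; for example,
$\g_1(\tilde y)=A(x,\lambda;\mu)\g_1(y)$. The operator $\Pi_{\pm1}$ is the
projector onto $\g_{\pm1}$ along the Killing-orthogonal complement of
$\g_{\mp1}$, so $\tilde x,\tilde y$ are rational in $x,y$ too. In the complex
case $X$ is Zariski dense in its complex adjoint orbit, which is closed. Hence
$R$ extends to a birational Yang-Baxter map on these orbits with the same Lax
pair.

\medskip
We now show that condition (\ref{cubic}) is also necessary.

\medskip
{\bf Theorem 2.} {\it Let $X,Y\subset\p$ be integral R-spaces. Suppose that for
one admissible pair $\lambda,\mu$ the problem (\ref{ref}) has a solution in
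$X\times Y$ for all $(x,y)\in X\times Y$. Then $X$ and $Y$ are symmetric.}
\medskip

{\it Proof.} Take $s=1/t_\mu$ as a local coordinate at $\zeta=\mu$, and put
$\Lambda_y=s^{-\ad y}\g[[s]]$ and $h(s)=A(x,\lambda;\zeta)$. From (\ref{ref}) we
have $h\Lambda_y=\Lambda_{\tilde y}$. Both $\Lambda_y$ and $\Lambda_{\tilde y}$
are invariant under $s\,d/ds$, so $\Lambda_y$ is invariant under
$$s\,h^{-1}\frac{dh}{ds}=s\,c(s)\ad x,\qquad c=\frac{d\log t_\lambda}{ds}.$$
Here $c(0)\neq0$. If $x^{(j)}$ is the component of $x$ in $\g_j(y)$, the
invariance means that $\sum_js^{j+1}\ad x^{(j)}$ is regular at $s=0$. So
$x^{(j)}=0$ for $j\le-2$.

This holds for all $x\in X$, and hence for all $x\in\p$, because $X$ spans $\p$.
But if $\ad y$ had an eigenvalue $j\le-2$, with an eigenvector
$e\in\mathfrak s$, then $e+e^*\in\p$ would have the component $e$. The spectrum
of $\ad y$ is symmetric about zero, so $Y$ satisfies (\ref{cubic}). For $X$ we
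invert both sides of (\ref{ref}) and use
$A(x,\lambda;\zeta)^{-1}=A(-x,\lambda;\zeta)$. \eop

\subsection*{Dynamics of the transfer maps.}

Fix symmetric R-spaces $X_1,\dots,X_N\subset\p$ and admissible
$\lambda_1,\dots,\lambda_N$. The {\it transfer maps} \cite{V1} are the commuting
diffeomorphisms
$$T_i=R_{i,i+N-1}\cdots R_{i,i+2}R_{i,i+1}$$
of $\bX$, where the indices are taken modulo $N$.

We call the orbit of $\bx$ under a map $T$ {\it quasi-periodic} if
$T^l\bx=F(\theta^l)$ for all $l\in\mathbb Z$, where $\theta$ is an element of a
compact abelian Lie group (a finite union of tori) and $F$ is a real-analytic
map on this group. For several commuting maps we require
$T_1^{l_1}\cdots T_N^{l_N}\bx=F(\theta_1^{l_1}\cdots\theta_N^{l_N})$. A point
$\bx$ is {\it recurrent} if $T^{l_j}\bx\to\bx$ for some $l_j\to+\infty$.

\medskip
{\bf Theorem 3.} {\it Let $T$ be any element of the group generated by
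$T_1,\dots,T_N$.

(a) For every $\bx\in\bX$ there are points $\bx^\pm\in\bX$ with quasi-periodic
$T$-orbits such that
$${\rm dist}\,(T^l\bx,T^l\bx^\pm)=O(1/|l|),\qquad l\to\pm\infty.$$

(b) The $T$-orbit of every recurrent point is quasi-periodic. For all $\bx$ in a
dense $G_\delta$ set of full volume the orbit under the whole group is
quasi-periodic.

(c) The topological entropy of $T$ is zero.}
\medskip

We first restate the problem in terms of the monodromy matrix. For a rational
matrix $G$ put $G^\dagger(\zeta)=G(-\bar\zeta)^*$. A {\it unitary loop} is a
rational $n\times n$ matrix $M$ with $M^\dagger M=I$ and $M(\infty)=I$. It is
unitary on the imaginary axis and so has no poles there. The matrix (\ref{mon})
is a unitary loop with $n=\dim\g$.

Let $\cO$ be the sheaf of regular functions on $\PP^1$. By a {\it lattice} we
mean a subsheaf $\cE\subset\C(\zeta)^n$ with the stalks $\cE_a=G_a\cO_a^n$,
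where $G_a\in GL_n(\C(\zeta))$ and $G_a=I$ for all but finitely many
$a\in\PP^1$. It is {\it self-dual} if $G_{-\bar a}^\dagger G_a\in GL_n(\cO_a)$
for all $a$. The following fact is classical (compare \cite{PS}, Chapter 8).

\medskip
{\bf Lemma 3.} {\it Every self-dual lattice is equal to $B\cO^n$ for a unique
unitary loop $B$. In particular, it is a trivial vector bundle.}
\medskip

{\it Proof.} Self-duality gives $\deg\cE=-\sum_a{\rm ord}_a\det G_a=0$. By the
Riemann-Roch theorem $\cE$ has at least $n$ linearly independent global
sections. For two sections $u,v$ the function $u^\dagger v$ is regular
everywhere and hence constant. This Hermitian form is positive definite, as one
sees on the imaginary axis. Taking $n$ orthonormal sections as columns we get a
matrix $B$ with $B^\dagger B=I$. The lattices $B\cO^n\subset\cE$ have the same
degree, so they coincide. It remains to multiply $B$ on the right by the unitary
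matrix $B(\infty)^{-1}$. Uniqueness follows from Liouville's theorem. \eop

Let $\Sigma\subset\C\setminus i\R$ be a finite set invariant under
$a\mapsto-\bar a$. Every unitary loop has a unique factorization $M=M'B$ into
unitary loops such that $B$ has poles only in $\Sigma$ and $M'$ has none there.
Indeed, these conditions say that $B^{-1}\cO^n$ is the self-dual lattice
\begin{equation}\label{lat}
\cE_a=M^{-1}\cO_a^n\quad(a\in\Sigma),\qquad\cE_a=\cO_a^n\quad(a\notin\Sigma).
\end{equation}
We define
$$T_\Sigma M=BM'=BMB^{-1}.$$

Under the embedding (\ref{mon}) the map $T_i$ becomes $T_\Sigma$ with
$\Sigma=\{\lambda_i,-\bar\lambda_i\}$. Indeed, the maps
$R_{i,i+1},\dots,R_{i,N}$ move the $i$-th factor of $M$ to the right end, which
gives $M=M'B$. The remaining maps $R_{i,1},\dots,R_{i,i-1}$ move $B$ from the
left end of $BM'$ back to the $i$-th place.

We will deduce Theorem 3 from a statement about arbitrary unitary loops, which
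is the setting of \cite{Li}.

\medskip
{\bf Proposition.} {\it Let $M_0$ be a unitary loop and let
$\Sigma_1,\dots,\Sigma_N$ be sets as above. There are a compact set
$Z_u\ni M_0$ of unitary loops, lying in a finite-dimensional space, and an
abelian Lie group $\Gamma=\Gamma_c\times V$ acting on it, with $\Gamma_c$
compact, such that:

(i) each $T_{\Sigma_i}$ acts on $Z_u$ as an element of $\Gamma$;

(ii) the action $\Gamma\times Z_u\to Z_u$ is locally the restriction of a
real-analytic map;

(iii) for every $v\in V$ there are $M^\pm\in Z_u$ with
$v^l\cdot M_0=M^\pm+O(1/|l|)$ as $l\to\pm\infty$.}

\subsection*{Singular spectral curves and the proof of Theorem 3.}

The action of a generalized Jacobian on isospectral matrices is a well-known
tool \cite{B,Gav}. Two things make it work here without any genericity. The map
$T_\Sigma$ is given by an invertible sheaf however singular the curve is, and by
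Lemma 3 an open subgroup of a real form of the Jacobian acts on the whole
compact isospectral set without poles.

\medskip
{\it Proof of the Proposition.} {\it Step 1: the curve.} Choose a finite set
$S\subset\C\setminus i\R$, invariant under $a\mapsto-\bar a$, which contains all
$\Sigma_i$ and the poles of $M_0^{\pm1}$. Let $\nu$ bound the orders of these
poles, and let $\chi$ be the minimal polynomial of $M_0$ over $\C(\zeta)$. The
commutative algebra
$$\cK=\C(\zeta)[w]/(\chi)\cong\C(\zeta)[M_0]$$
is invariant under $\dagger$, and $w^\dagger=w^{-1}$. Its elements are normal
matrices on the imaginary axis. Therefore $\cK$ has no nilpotents, and $\dagger$
fixes each of its idempotents.

Let $\cA\subset\cK$ be the sheaf of $\cO$-algebras generated by
$\cO(-\nu S)w$ and $\cO(-\nu S)w^{-1}$. It embeds in ${\rm Mat}_n(\cO)$, so it
is coherent and torsion free. Thus $C={\rm Spec}\,\cA$ is a reduced projective
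curve, finite over $\PP^1$, and each of its components maps onto $\PP^1$. The
operation $\dagger$ is a real structure on $C$ preserving every component. By
the Cayley-Hamilton theorem $(w-1)^n$ vanishes in the fibre of $\cA$ at
infinity. So there is only one point $c_\infty\in C$ over $\infty$, and $C$ is
connected.

We use the following facts (\cite{BLR}, Sections 8.1, 8.2 and 9.2). The classes
of invertible sheaves of degree zero on each component of such a curve form a
connected commutative algebraic group $J$, and there is a universal invertible
sheaf on $J\times C$. We regard invertible sheaves on $C$ as $\cA$-modules.
Since $C\to\PP^1$ is finite, they are free of rank one locally on $\PP^1$, and
the universal sheaf is free locally on $J\times\PP^1$.

\medskip
{\it Step 2: a partial action of $J$.} Let $Z$ be the set of rational matrices
$M$ such that $\chi(M)=0$, $M(\infty)=I$, and $M^{\pm1}$ have poles only in $S$,
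of order at most $\nu$. It is an affine algebraic set, with the coefficients of
the principal parts of $M^{\pm1}$ as coordinates. Let $Z_u\subset Z$ consist of
the unitary loops. It is closed and bounded, hence compact.

For $M\in Z$ the substitution $w\mapsto M$ turns $\cO^n$ into an $\cA$-module
$\cE_M$. For $\ell\in J$ the module $\ell\otimes_\cA\cE_M$ is locally isomorphic
to $\cE_M$, so it is a vector bundle of rank $n$ on $\PP^1$. Since
$M(\infty)=I$, its fibre at infinity is $\ell|_{c_\infty}\otimes\C^n$, which has
a basis defined up to a common factor. If the bundle is trivial, this basis
extends to a global frame. In that case we denote by $\ell\cdot M\in Z$ the
matrix of multiplication by $w$ in this frame. Then
$\cE_{\ell\cdot M}\cong\ell\otimes_\cA\cE_M$, compatibly with the bases at
infinity. So $\ell'\cdot(\ell\cdot M)=(\ell'\ell)\cdot M$ whenever the left side
is defined.

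With the help of the universal sheaf these bundles form a vector bundle on
$J\times Z\times\PP^1$. A bundle $\cE$ on $\PP^1$ is trivial exactly when
$\cE(-1)$ has no cohomology. Hence the set $W\subset J\times Z$ where
$\ell\cdot M$ is defined is Zariski open. By cohomology and base change, our
bundle on $W\times\PP^1$ is the pull-back of its restriction to
$W\times\{\infty\}$, which is a line bundle tensored with $\C^n$. The operators
$w^{\pm1}$ are therefore sections of ${\rm Mat}_n(\cO(\nu S))$ on
$W\times\PP^1$. This means that $(\ell,M)\mapsto\ell\cdot M$ is a regular map
$W\to Z$.

\medskip
{\it Step 3: the group $\Gamma$.} Every invertible sheaf is isomorphic to a
fractional ideal $\cL\subset\cK$ with $\cL_\infty=\cA_\infty$. Let $\cL^\dagger$
be the ideal with the stalks $(\cL_{-\bar a})^\dagger$. We call such an ideal
$\cL$ {\it unitary} if $\cL\cL^\dagger=\cA$, and let $\Gamma$ be the group of
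classes of unitary ideals. The sheaves $\cL$ and $\cL^\dagger$ have the same
degree on each component, so $\Gamma\subset J$.

Consider $J$ as a real algebraic group with the conjugation
$\ell\mapsto(\ell^\dagger)^{-1}$. Then $\Gamma\subset J(\R)$. If $\cL$
represents any $\ell\in J(\R)$, then $\cL(\cL^\dagger)^{-1}$ is unitary and
represents $\ell^2$. So $\Gamma$ contains all squares in $J(\R)$, and thus its
identity component. It is therefore a Lie group with finitely many components.

Let $\cL$ be a unitary ideal with the class $\ell$ and the stalks $h_a\cA_a$,
and let $M\in Z_u$. Then $\cL\otimes_\cA\cE_M$ is the lattice with
$G_a=h_a(M)$. It is self-dual, because $h_{-\bar a}^\dagger h_a$ is a unit of
$\cA_a$ and $h^\dagger(M)=h(M)^\dagger$ for $h\in\cK$. By Lemma 3 it equals
$B\cO^n$ with a unitary loop $B$. So $\ell\cdot M$ is defined and is equal to
$B^{-1}MB\in Z_u$. Thus $\Gamma\times Z_u\subset W$ and $\Gamma$ acts on $Z_u$,
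and Step 2 gives (ii).

For $\Sigma=\Sigma_i$ take the ideal with the stalks $w^{-1}\cA_a$ for
$a\in\Sigma$ and $\cA_a$ elsewhere. It is invertible because $w$ is a unit
outside $S$, and unitary because $w^\dagger=w^{-1}$. The corresponding lattice
is (\ref{lat}), so this ideal acts as $T_\Sigma$. This proves (i).

\medskip
{\it Step 4: the non-compact part.} By Chevalley's theorem the real group $J$ is
an extension of an abelian variety by a connected commutative linear group. The
latter contains a split subgroup $\mathbb G_m^p\times\mathbb G_a^q$ with an
anisotropic torus as the quotient. Abelian varieties and anisotropic tori have
compact groups of real points. So $V=\R_{>0}^p\times\R^q$ is a closed subgroup
of $\Gamma$ with a compact quotient.

An abelian Lie group with finitely many components is the product of its maximal
compact subgroup $\Gamma_c$ and a vector group. The projection of $V$ to this
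vector group is injective and has a compact cokernel, so it is an isomorphism.
Hence $\Gamma=\Gamma_c\times V$.

By Step 2 each coordinate of $v\cdot M_0$ is a rational function $P(v)/Q(v)$ on
$\mathbb G_m^p\times\mathbb G_a^q$, and we may take $Q$ non-zero at the
identity. On a one-parameter subgroup $v^\tau$ of $V$ both $P$ and $Q$ become
finite sums of terms $c\,\tau^je^{\gamma\tau}$ with {\it real} $\gamma$, and the
second sum is not identically zero. As $\tau\to+\infty$, a non-zero ratio of two
such sums is asymptotic to a single term $c\,\tau^je^{\gamma\tau}$ with
$j\in\mathbb Z$. Our ratio is bounded, since $Z_u$ is compact, so it has a
limit. Its difference from the limit is a ratio of the same kind which tends to
zero, and so it is $O(1/|\tau|)$. The case $\tau\to-\infty$ is the same. This
proves (iii). \eop

{\it Proof of Theorem 3.} By Lemma 1 we may identify $\bX$ with a compact
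analytic submanifold of a space of rational matrices, changing the distances at
most by a bounded factor. Apply the Proposition to the monodromy matrix $M_0$ of
$\bx$. On $Z_u$ the map $T$ acts as $\theta v$ with $\theta\in\Gamma_c$ and
$v\in V$.

(a) The limits $M^\pm$ in (iii) are fixed by $v$, so
$T^lM^\pm=\theta^l\cdot M^\pm$. By (ii) these orbits are quasi-periodic, the
group being the closure of $\{\theta^l\}$. Also by (ii), the action is Lipschitz
on the compact set $\Gamma_c\times Z_u$. Therefore
\begin{equation}\label{as}
T^lM_0=\theta^l\cdot(v^l\cdot M_0)=\theta^l\cdot M^\pm+O(1/|l|),\qquad l\to\pm\infty.
\end{equation}
Choose $l_j\to\pm\infty$ with $\theta^{l_j}\to1$. Then $T^{l_j}M_0\to M^\pm$,
and so $M^\pm\in\bX$.

(b) If $M_0$ is recurrent, then (\ref{as}) shows that $M_0\in\Gamma_c\cdot M^+$.
Hence $v$ fixes $M_0$, and its orbit is quasi-periodic. If $M_0$ is recurrent
for every $T_i=\theta_iv_i$, then all $v_i$ fix it, and its orbit under the
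whole group is quasi-periodic. By Theorem 1 and the Poincar\'e recurrence
theorem such points have full volume, and so are dense. They form a $G_\delta$
set, as the recurrent points of a continuous map always do.

(c) Let $\sigma$ be an ergodic $T$-invariant probability measure on $\bX$. By
the theorems of Poincar\'e and Birkhoff there is a recurrent point whose orbit
is equidistributed with respect to $\sigma$. By (b) this orbit is $F(\theta^l)$,
so $\sigma$ is the image under $F$ of the Haar measure on the closure of
$\{\theta^l\}$. Thus $(T,\sigma)$ is a factor of a rotation of a compact group
and has zero entropy. By the variational principle (\cite{W}, Chapter 8) the
topological entropy is the supremum of the entropies of the ergodic measures, so
it is zero. \eop

One cannot always take $\bx^\pm=\bx$ in part (a), even for the real Grassmannian
$G(1,2)$. Here $X$ is a circle with an angular coordinate $\varphi$, and $R$
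sends $\varphi_j$ to $2\psi-\varphi_j$, where
$\psi=\arg(\lambda e^{i\varphi_1}+\mu e^{i\varphi_2})$. For $N=3$ and the
parameters $(1,2,3)$ the map $T_1=R_{13}R_{12}$ fixes the point $(\pi,0,0)$. Its
differential there is
$$\begin{pmatrix}6&-8&3\\-2&3&0\\3&-4&2\end{pmatrix},$$
with the eigenvalues $1$ and $5\pm2\sqrt6$. The other points of the strong
stable curve converge to this fixed point, so their orbits are not
quasi-periodic.

We have not computed the dimension of the generic invariant tori, and we make no
claim about Liouville integrability in the Hermitian case. A natural next
problem is to express this dimension through the root data of $X_1,\dots,X_N$.

\end{document}
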